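\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand\FF{\mathbb F}
\newcommand\N{\mathbb N}
\newcommand\C{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\M{\mathcal M}
\newcommand\Z{\mathcal Z}
\newcommand\es{\emptyset}
\newcommand\sub{\subseteq}
\newcommand\supe{\supseteq}
\newcommand\sm{\smallsetminus}
\newcommand\gap{\rightsquigarrow}
\newcommand\form[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator\supp{supp}

\title{Well-quasi-ordering infinite matroids\\ of bounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the finitary matroids of bounded branch-width that are representable over a fixed finite field are well-quasi-ordered as minors, whatever their cardinality. The same holds for cofinitary matroids, and for countable tame matroids with an analytic or a coanalytic representation. For arbitrary countable tame matroids it is known to fail.

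The proof turns the profinite separation systems of a matroid into a tree whose branches are coloured with subspaces. It then extends Nash-Williams's theorem on infinite trees to trees whose branches carry a Borel colouring.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper starts from the view, developed by Diestel and Kneip~\cite{DK}, that the separations of bounded order of an infinite graph or matroid form a compact space, an inverse limit of finite separation systems. Their purpose was to extend the duality between tangles and tree structure to infinite graphs and matroids. In the finite theory, a main reason for seeking such tree structure is that it leads to well-quasi-ordering. Our aim is to take that step for infinite matroids.

A class of graphs or matroids is {\em well-quasi-ordered\/} if every infinite sequence in it has a term that is isomorphic to a minor of a later term. Robertson and Seymour~\cite{GMIV} proved this for the finite graphs of bounded tree-width. Their theorem has been extended in two directions. Geelen, Gerards and Whittle~\cite{GGW} proved it for the finite matroids of bounded branch-width that are representable over a fixed finite field. Thomas~\cite{Thomas89} proved it for the infinite graphs of bounded tree-width, of any cardinality, although infinite graphs in general are not well-quasi-ordered~\cite{Thomas88}.

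It is natural to ask for a theorem that goes in both directions at once. For {\em finitary\/} matroids, those whose circuits are finite, Azzato~\cite{Azzato} took a first step by constructing linked tree-decompositions. To our knowledge the problem itself has remained open; see the introduction of~\cite{BCgames}. For the more general infinite matroids of~\cite{Axioms} the answer is negative: Bowler and Carmesin~\cite{BCgames} showed that the countable binary matroids of branch-width at most~2 are not well-quasi-ordered. Their examples are {\em tame\/}, in that every circuit meets every cocircuit in a finite set.

We solve the finitary problem, and show that countable counterexamples cannot have a simple definition. Our main result, Theorem~\ref{thm:main}, says that {\em for every finite field~$\FF$ and every~$k$, the $\FF$-representable matroids of branch-width at most~$k$ that are finitary, cofinitary, or countable and definable are better-quasi-ordered, and hence well-quasi-ordered}. There is no bound on the cardinality in the first two cases. `Definable' means that the spaces of vectors and covectors of some representation are both analytic or both coanalytic. This includes the countable tame binary matroids whose independent sets form a Borel set, and the matroids that Bowler and Carmesin obtain from a connected locally finite graph and a Borel set of its ends. The bound on the branch-width can be replaced by the exclusion of any finite planar graph.

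There are two obstacles to a proof by compactness. The first is that limits of finite nested sets of separations need not be graph-theoretic trees, and need not be linked. We therefore use compactness only to find one separation at a time, and grow a linked tree from its root.

The second obstacle is that an infinite matroid is not determined by the finite pieces into which such a tree cuts it. One also has to know how its circuits behave along the branches of the tree. For decompositions along 2-separations this was analysed by Bowler, Carmesin and Postle~\cite{BCP}. We show that, for separations of any bounded order, the missing information is one subspace of some~$\FF^n$ for every branch.

We thus need to embed trees in such a way that the colours of all their branches, of which there may be uncountably many, are respected at once. Theorem~\ref{thm:trees} says that trees with Borel colourings are better-quasi-ordered by such embeddings, even under a gap condition. Without colours this goes back to Nash-Williams~\cite{NWtrees} and Laver~\cite{Laver}, and with the gap condition to Thomas~\cite{Thomas89}; see also K\v r\'\i\v z~\cite{Kriz95}. Van Engelen, Miller and Steel~\cite{EMS} and Louveau and Saint-Raymond~\cite{LSR} proved that Borel colourings are better-quasi-ordered by various kinds of continuous maps. Those maps need not respect the branching of the trees, and so do not give rise to minors. Our theorem joins these two lines of work.

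The paper has two halves. Section~\ref{sec:separations} introduces representations and their separation systems, Section~\ref{sec:linked} constructs our linked decompositions, and Section~\ref{sec:coloured} encodes matroids by coloured trees. The next three sections do not mention matroids. Section~\ref{sec:bqo} recalls what we need about better-quasi-orders. In Section~\ref{sec:formulas} we introduce formulas that speak about coloured trees and prove that these are better-quasi-ordered. In Section~\ref{sec:trees} we show that every Borel coloured tree is described by such a formula. Section~\ref{sec:main} puts the two halves together.

\section{Separations of infinite matroids}\label{sec:separations}

We fix a finite field~$\FF$ and an integer $k\ge 1$. Matroids are those of~\cite{Axioms}, and for descriptive set theory we refer to~\cite{Kechris}. Let $M$ be a matroid on~$E$. We shall use the following standard facts and their duals; see~\cite[Section~2]{BCgames}.
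\begin{enumerate}[(M1)]\itemsep=0pt
\item Every circuit of $M/C\backslash D$ has the form $o\sm C$ for a circuit $o$ of~$M$ that avoids~$D$.
\item If $I$ is independent and $e\in I$, then some cocircuit meets $I$ in $e$ only.
\end{enumerate}

A {\em representation\/} of~$M$ is a pair $(V,W)$ of subspaces of~$\FF^E$ such that
\begin{enumerate}[(R1)]\itemsep=0pt
\item for all $v\in V$ and $w\in W$, the set $\supp v\cap\supp w$ is finite and $\sum_e v(e)w(e)=0$;
\item every circuit is the support of some $v\in V$, and every cocircuit is the support of some $w\in W$.
\end{enumerate}
We call $M$ {\em representable\/} if it has a representation. Bowler and Carmesin~\cite{BCexcl}, who say `paintable', proved that this is the case if and only if $M$ is tame and all its finite minors are representable over~$\FF$ in the usual sense. If $M$ is finitary we always use a {\em standard\/} representation: one in which $V$ consists of vectors of finite support, and $W=V^\perp$. For example, if $M$ is given by a family of vectors, $V$ can be the space of their linear dependencies.

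We call $M$ {\em definable\/} if $E$ is countable and $M$ has a representation in which $V$ and~$W$ are both analytic, or both coanalytic, in the compact space~$\FF^E$.

\begin{EX}\label{ex:definable}
Let $\FF={\rm GF}(2)$. If $M$ is countable and representable and its independent sets form a Borel set, then so do its circuits and its bases. Its cocircuits, being the fundamental cocircuits of its bases, form an analytic set. The spans of the circuits and of the cocircuits thus show that $M$ is definable.

Now let $G$ be a connected locally finite graph and $\Psi$ a Borel set of its ends. The circuits of the {\em $\Psi$-matroid\/} of~$G$ are the topological circuits all whose ends lie in~$\Psi$, and its cocircuits are the minimal non-empty cuts with no end from~$\Psi$ in their closure~\cite{BCgames}. Let $V$ consist of the edge sets that meet every finite cut evenly and have only ends from~$\Psi$ in their closure. Let $W$ consist of the cuts $\partial A$ with no end from~$\Psi$ in their closure. Both spaces are coanalytic. To check~(R1), note that the ends in the closures of $v\in V$ and $w=\partial A\in W$ form disjoint compact sets. So there is a vertex set~$U$ with $\partial U$ finite such that only finitely many edges of~$v$ meet~$U$, and only finitely many edges of~$w$ meet its complement. Then $v$ meets $\partial(A\cap U)$ evenly since its degrees are even, and it meets the finite cut $\partial(A\sm U)$ evenly. As $w$ is the sum of these two cuts, the $\Psi$-matroid is definable.\qed
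\end{EX}

From now on let $(V,W)$ be a representation of~$M$.

\begin{LEM}\label{lem:finiteminor}
Let $N=M/C\backslash D$ have finite ground set~$F$. Then
$$V_N:=\{\,v|_F : v\in V,\ v|_D=0\,\}\quad\text{and}\quad W_N:=\{\,w|_F : w\in W,\ w|_C=0\,\}$$
represent~$N$. They are orthogonal complements in~$\FF^F$, and $\dim W_N$ is the rank of~$N$.
\end{LEM}

\begin{proof}
(R1) is clear, and (R2) follows from~(M1). If $N$ has rank~$d$, then the fundamental circuits and cocircuits of a base show that $\dim V_N\ge |F|-d$ and $\dim W_N\ge d$. By orthogonality both are equalities.
\end{proof}

The next lemma, which we shall also use in its dual form, allows us to remove redundancy from a vector.

\begin{LEM}\label{lem:shrink}
Let $I$ be a maximal independent subset of $Z\sub E$, let $v\in V$, and let $F\sub E\sm Z$ be finite. Then some $v'\in V$ with support in $(\supp v\sm Z)\cup I$ agrees with $v$ on~$F$.
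\end{LEM}

\begin{proof}
We may assume that $F\sub\supp v$. Let $C:=\supp v\sm(Z\cup F)$. Contracting $C\cup Z$ or contracting $C\cup I$, and deleting all other elements outside~$F$, yields the same matroid~$N$. The space $V_N$ obtained in the second way is contained in that obtained in the first. By Lemma~\ref{lem:finiteminor} they have the same dimension, so both contain~$v|_F$.
\end{proof}

For $X\sub E$ consider the bilinear form $\form vwX:=\sum_{e\in X}v(e)w(e)$ on $V\times W$. Its rank $\lambda(X)\in\N\cup\{\infty\}$ is the {\em order\/} of~$X$. By~(R1) we have $\lambda(X)=\lambda(E\sm X)$. If $M$ is finite, then $\lambda(X)$ is the codimension in $\{v|_X:v\in V\}$ of the vectors of~$V$ supported in~$X$, which is the usual ${\rm rk}(X)+{\rm rk}(E\sm X)-{\rm rk}(E)$.

Let $P$ be the directed poset of all pairs $p=(V_p,W_p)$ of finite subspaces of $V$ and~$W$. Write $\lambda_p(X)$ for the rank of our form on $V_p\times W_p$. It grows with~$p$, and depends only on the intersection of $X$ with the finite set $F_p:=\supp V_p\cap\supp W_p$. Let $N_p$ be the minor on~$F_p$ obtained by contracting $\supp V_p\sm F_p$ and deleting $E\sm\supp V_p$. By Lemma~\ref{lem:finiteminor},
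\begin{equation}\label{eq:approx}
\lambda_p(X)\le\lambda_{N_p}(X\cap F_p)\le\lambda(X)=\sup_{q\in P}\lambda_q(X).
\end{equation}
Hence $\lambda$ inherits from finite matroids the inequalities
\begin{equation}\label{eq:submod}
\begin{aligned}
\lambda(X\cap Y)+\lambda(X\cup Y)&\le\lambda(X)+\lambda(Y),\\
\lambda(X\sm Y)+\lambda(Y\sm X)&\le\lambda(X)+\lambda(Y).
\end{aligned}
\end{equation}
Moreover, the sets of order at most~$n$ form a closed subset of~$2^E$. In the terms of~\cite{DK}, the corresponding bipartitions of~$E$ form a profinite separation system.

For $Y\sub X$ let $\kappa(Y,X):=\min\{\,\lambda(Z): Y\sub Z\sub X\,\}$. Tutte's linking theorem~\cite{Tutte} says that if $M$ is finite, it has a minor on $E\sm(X\sm Y)$ in which $Y$ has order $\kappa(Y,X)$. Bruhn and Wollan~\cite{BW} extended this to finitary and cofinitary matroids. We need the following version.

\begin{LEM}\label{lem:linking}
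Let $Y\sub X$ and $\kappa(Y,X)=n<\infty$. Then there are $v_1,\dots,v_n\in V$ and $w_1,\dots,w_n\in W$ with
$$\form{v_i}{w_j}Y=\form{v_i}{w_j}X=\delta_{ij},$$
and disjoint sets $I,J\sub X\sm Y$, with $I$ independent and $J$ coindependent, such that on $X\sm Y$ all the $v_i$ are supported in~$I$ and all the $w_j$ in~$J$.
\end{LEM}

\begin{proof}
The closed sets $\{\,Z: Y\sub Z\sub X,\ \lambda_p(Z)<n\,\}$ shrink as $p$ grows and have empty intersection, so one of them is empty. By~\eqref{eq:approx} and Tutte's theorem for this~$N_p$, there is a minor $N=M/C\backslash D$ on $F:=F_p\sm(X\sm Y)$ in which $Y\cap F$ has order at least~$n$. Lemma~\ref{lem:finiteminor} yields $v_i$ vanishing on~$D$ and $w_j$ vanishing on~$C$ with the required products. Now apply Lemma~\ref{lem:shrink} to the~$v_i$ with $Z=C\cap(X\sm Y)$, and its dual to the~$w_j$ with $Z=D\cap(X\sm Y)$.
\end{proof}

\section{Linked decompositions}\label{sec:linked}

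We say that $M$ has {\em branch-width at most~$k$\/} if all its finite minors do. So the elements of any finite minor~$N$, if there are at least two, are the leaves of a tree whose other nodes have degree~3 and whose edges display sets of order at most~$k$ in~$N$. In this section and the next we assume that $M$ has branch-width at most~$k$, and that $E\ne\es$.

A {\em split\/} of a set $X$ of finite order is a partition $(X_1,X_2)$ of~$X$ into two sets of order less than~$\lambda(X)$. A set of finite order without a split is {\em well-linked}. This notion and its uncrossing properties come from Robertson and Seymour~\cite{GMX} and Korhonen~\cite{Korhonen}, whose term we use.

\begin{LEM}\label{lem:bounded}
Well-linked sets have order at most~$6k$.
\end{LEM}

\begin{proof}
Let $6k<n=\lambda(X)<\infty$. Assume first that $M$ is finite, and suppose $X$ has no split. If $\lambda(Y)\le k$ then $\lambda(X\sm Y)\le\lambda(X\cup Y)+k$ by~\eqref{eq:submod}, and hence $\lambda(X\cap Y)+\lambda(X\sm Y)\le n+2k$. So one of these two terms is at least~$n$, and the other is at most~$2k$. Orient every edge of a tree as above towards the side $Y$ with $\lambda(X\cap Y)\ge n$. Some node is a sink. It is not a leaf, since singletons have order at most~1. So $X$ is a union of three sets of order at most~$2k$, a contradiction.

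In general, apply this to the $N_p$ with $\lambda_p(X)=n$. By~\eqref{eq:approx}, the closed sets $\{\,Y\sub X:\lambda_p(Y),\lambda_p(X\sm Y)<n\,\}$ are non-empty. They shrink as $p$ grows, so they have a common element~$Y$. Then $(Y,X\sm Y)$ is a split of~$X$.
\end{proof}

\begin{LEM}\label{lem:uncross}
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $Y$ is well-linked, $Y\sub Z\sub X$ and $\lambda(Z)=\kappa(Y,X)$, then $Z$ is well-linked.
\item The union of a non-empty chain of well-linked sets of order less than~$n$ is well-linked and has order less than~$n$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $(Z_1,Z_2)$ be a split of a set $Z$ with a well-linked subset~$Y$. We may assume that $\lambda(Y\cap Z_1)\ge\lambda(Y)$. Then $\lambda(Y\cup Z_1)\le\lambda(Z_1)<\lambda(Z)$ by~\eqref{eq:submod}. This proves~(i).

For~(ii), the union $Z$ lies in the closure of the chain (cf.~\cite[Lemma~4.3]{DK}), so $\lambda(Z)<n$. If $Z$ had a split, there would be a set of order less than $\lambda(Z)$ between every member of the chain and~$Z$. These sets converge to~$Z$, giving $\lambda(Z)<\lambda(Z)$.
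\end{proof}

Call a set $X'\sub X$ of finite order {\em tight\/} in~$X$ if $\kappa(X',X)=\lambda(X')$. Then \eqref{eq:submod} gives $\lambda(Z\cap X')\le\lambda(Z)$ for all $Z\sub X$. So
\begin{equation}\label{eq:tight}
\kappa(Y,X)=\kappa(Y,X')\quad\text{for all }Y\sub X'.
\end{equation}
In particular, being tight is a transitive relation.

\begin{LEM}\label{lem:partition}
Every non-empty set $X$ of finite order has a partition into at most $2^{\lambda(X)}$ well-linked sets that are tight in~$X$.
\end{LEM}

\begin{proof}
If $X$ is not well-linked, choose a split $(X_1,X_2)$ with $\lambda(X_1)+\lambda(X_2)$ minimum. If $X_1\sub Z\sub X$ and $\lambda(Z)<\lambda(X_1)$, then \eqref{eq:submod} for $X_2$ and~$Z$ gives $\lambda(X\sm Z)<\lambda(X_2)$, contrary to our choice. So $X_1$ is tight in~$X$, and similarly so is~$X_2$. Apply induction on the order.
\end{proof}

Well-linked sets have to be divided too, although this may increase the order. The next lemma does this without losing linkedness, while making progress towards a given element.

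\begin{LEM}\label{lem:peel}
Let $X$ be well-linked, $|X|\ge 2$, and $e\in X$. Then there is a well-linked set $U$ with $e\in U\subsetneq X$ such that $U=\{e\}$ or $\lambda(U)<\lambda(X)$, and such that
\begin{equation}\label{eq:peel}
\kappa(Y,X)\ge\min\{\lambda(X),\kappa(Y,X')\}
\end{equation}
whenever $X'\in\{U,X\sm U\}$ and $Y\sub X'$ is non-empty and well-linked.
\end{LEM}

\begin{proof}
Let $n:=\lambda(X)$. If no subset of~$X$ of order less than~$n$ contains~$e$, take $U:=\{e\}$. Otherwise some well-linked such subset contains~$e$, by Lemma~\ref{lem:partition}. By Lemma~\ref{lem:uncross}(ii) there is a maximal one,~$U$. It is tight in~$X$ by Lemma~\ref{lem:uncross}(i), so \eqref{eq:peel} holds for $X'=U$.

Now let $Y\sub X\sm U$, and let $Y\sub Z\sub X$ with $\lambda(Z)=\kappa(Y,X)<n$. If $\lambda(U\cap Z)\ge\lambda(U)$, then $\lambda(U\cup Z)\le\lambda(Z)$. So $U\cup Z$ is well-linked by Lemma~\ref{lem:uncross}(i), contradicting the maximality of~$U$. As $U$ is well-linked, we thus have $\lambda(U\sm Z)\ge\lambda(U)$. Hence $\kappa(Y,X\sm U)\le\lambda(Z\sm U)\le\lambda(Z)$.
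\end{proof}

Our {\em trees\/} will be rooted graph-theoretic trees of any cardinality. They grow upwards: $s\le t$ means that $s$ lies on the path from the root to~$t$. A {\em leaf\/} is a node without children, and a {\em branch\/} is a ray starting at the root. The branches of~$T$ form a completely metrizable space~$[T]$, in which the branches through any given node form a basic open set. If every node $t$ has a {\em sort\/} $r(t)\in\N$, we write
$$s\gap t\quad\text{if}\quad s\le t\ \text{ and }\ r(s)=r(t)\le r(u)\text{ whenever }s\le u\le t.$$
This relation is reflexive and transitive.

Assume now that $M$ is finitary or countable. We are going to build a tree by applying Lemmas \ref{lem:partition} and~\ref{lem:peel} alternately. If $M$ is uncountable we also need nodes of infinite degree, and we obtain these as follows.

Let $M$ be finitary. For $Z\sub E$ write $w1_Z$ for the function that agrees with $w$ on~$Z$ and vanishes elsewhere. As $W=V^\perp$, the order of~$Z$ is the codimension in~$W$ of
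$$W^Z:=\{\,w\in W: \form vwZ=0\text{ for all }v\in V\,\}=\{\,w\in W: w1_Z\in W\,\}.$$
Given $X$ of finite order, call $Y\sub X$ {\em separable\/} in~$X$ if every $w\in W$ supported in~$X$ lies in~$W^Y$. The separable sets are closed under complements in~$X$ and under finite intersections. Since $W$ is closed in~$\FF^E$, they are closed under all intersections. So the minimal non-empty separable sets, the {\em bridges\/} of~$X$, partition~$X$. If $Y$ is a bridge and $Y\sub Z\sub X$, then $W^Z\sub W^Y$. In particular, bridges are tight in~$X$.

Fix a well-ordering of~$E$, of type at most~$\omega$ if $E$ is countable. We define a tree $T$ and non-empty sets $X_t\sub E$ for its nodes. At the root let $X_t:=E$. The sets at the children of any node $t$ will partition~$X_t$, and the sets at even height will be well-linked.
\begin{itemize}\itemsep=0pt
\item If $t$ has odd height, partition $X_t$ as in Lemma~\ref{lem:partition}, into just one part if $X_t$ is well-linked.
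\item If $t$ has even height and $|X_t|=1$, let $t$ be a leaf.
\item If $M$ is finitary, $t$ has height $2$ modulo~4, and $|X_t|\ge 2$, partition $X_t$ into its bridges. We call such nodes {\em bridging}.
\item Otherwise partition $X_t$ into $U$ and $X_t\sm U$ as in Lemma~\ref{lem:peel}, with $e:=\min X_t$.
\end{itemize}
Let $r(t):=\lambda(X_t)$ if $t$ has even height, and $r(t):=6k+1$ if $t$ has odd height.

\begin{PROP}\label{prop:decomposition}
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item Every $X_t$ has order at most~$12k$, and every node that is not bridging has at most $2^{12k}$ children.
\item If $s\gap t$ and $s\ne t$, then $\lambda(X_s)=\lambda(X_t)=\kappa(X_t,X_s)$.
\item Every branch $R$ satisfies $\bigcap_{t\in R}X_t=\es$. Thus the leaves of~$T$ correspond bijectively to the elements of~$E$.
\end{enumerate}
\end{PROP}

\begin{proof}
(i) The sets at even height have order at most~$6k$ by Lemma~\ref{lem:bounded}, and hence so do their bridges. Every other set is well-linked or a difference of two well-linked sets.

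(ii) Both $s$ and $t$ have even height, since the path between them contains a node of sort at most~$6k$. So $Y:=X_t$ is well-linked. As $u$ moves down from $t$ to~$s$, the inequality $\kappa(Y,X_u)\ge r(t)$ is maintained by \eqref{eq:tight} and~\eqref{eq:peel}.

(iii) Suppose that $Y:=\bigcap_{t\in R}X_t\ne\es$. If $M$ is not finitary, then $E$ is countable, so $\min X_t=\min Y$ for all high enough $t\in R$. From then on $R$ always follows the set $U$ of Lemma~\ref{lem:peel}. As $R$ contains no leaf, the orders at even height decrease forever, a contradiction.

Now let $M$ be finitary. As a limit of the~$X_t$, the set $Y$ has finite order. So there is a finite $V_0\sub V$ such that $W^Y$ consists of the $w$ with $\form vwY=0$ for all $v\in V_0$. Choose a bridging node $t\in R$ so high that $X_t\sm Y$ avoids the finite set $\supp V_0$. If $w\in W$ is supported in~$X_t$, then $\form vwY=\form vwE=0$ for all $v\in V_0$. Hence $Y$ is separable in~$X_t$, and the bridge of~$X_t$ that contains~$Y$ equals~$Y$. But the sets on~$R$ shrink properly at the next application of Lemma~\ref{lem:peel}, a contradiction.
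\end{proof}

\section{Matroids as coloured trees}\label{sec:coloured}

Let $m\in\N$, and let $Q$ be a quasi-order. An {\em $(m,Q)$-tree\/} is a tree $T$ with sorts $r\colon T\to\{0,\dots,m\}$, two labellings $\ell,\epsilon\colon T\to Q$, and a {\em colouring\/} $c\colon[T]\to Q$. We think of $\epsilon(t)$ as a label on the edge from $t$ to its parent. The colouring, and the tree, are {\em Borel\/} if $c$ has countable range and Borel fibres.

An {\em embedding\/} of $T$ in another such tree~$T'$, {\em at\/} a node $v$ of~$T'$, is a pair of maps $\iota,\mu\colon T\to T'$ such that $\iota$ maps the root to~$v$ and the following hold for all nodes~$t$ and branches~$R$ of~$T$:
\begin{enumerate}[(E1)]\itemsep=0pt
\item $\iota(t)\gap\mu(t)$, these nodes have sort $r(t)$, and $\ell(t)\le\ell(\mu(t))$;
\item $\iota$ maps the children $s$ of~$t$ injectively to children of~$\mu(t)$, with $\epsilon(s)\le\epsilon(\iota(s))$;
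\item $c(R)\le c(\mu R)$, where $\mu R$ is the branch of~$T'$ that contains $\mu(R)$.
\end{enumerate}
So $\mu$ is a topological embedding of rooted trees, and $\iota(s)$ is the first node after~$\mu(t)$ on the path that represents the edge~$ts$. The first part of~(E1) is a gap condition. We write $T\le T'$ if $T$ has an embedding at the root of~$T'$. Since embeddings compose, this is a quasi-order.

Our aim in this section is to label and colour the tree $T$ of Proposition~\ref{prop:decomposition} so that embeddings give rise to minors.

Let $n_t:=\lambda(X_t)$. A {\em frame\/} at~$t$ is a pair of linear maps $\alpha_t\colon V\to\FF^{n_t}$ and $\beta_t\colon W\to\FF^{n_t}$ such that
$$\form vw{X_t}=\alpha_t(v)\cdot\beta_t(w).$$
Both maps are then surjective. Hence $\alpha_t(v)$ is determined by the restriction of~$v$ to~$X_t$, and by~(R1) also by its restriction to $E\sm X_t$.

We choose frames recursively from the root upwards. If there is no $s<t$ with $s\gap t$, we choose any frame at~$t$. Otherwise let $t^-$ be the highest such~$s$, and put $S_t:=X_{t^-}\sm X_t$. By Proposition~\ref{prop:decomposition}(ii) we can apply Lemma~\ref{lem:linking} to $X_t\sub X_{t^-}$ with $n=n_t$. Let $I_t,J_t\sub S_t$ be the sets it provides. For $a,b\in\FF^n$ let $v^t_a$ be the linear combination of its~$v_i$ with $\alpha_{t^-}(v^t_a)=a$, and let $w^t_b$ be that of its~$w_j$ with $\beta_{t^-}(w^t_b)=b$. Then $\form{v^t_a}{w^t_b}{X_t}=a\cdot b$. As $X_t$ has order~$n$, the equations
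$$\alpha_t(v)\cdot b=\form v{w^t_b}{X_t}\quad\text{and}\quad a\cdot\beta_t(w)=\form{v^t_a}w{X_t}$$
define a frame at~$t$. It satisfies
\begin{equation}\label{eq:transport}
\begin{aligned}
\alpha_t(v)&=\alpha_{t^-}(v)&&\text{if $v\in V$ vanishes on $J_t$},\\
\beta_t(w)&=\beta_{t^-}(w)&&\text{if $w\in W$ vanishes on $I_t$}.
\end{aligned}
\end{equation}

Given a branch~$R$, let $n(R)\le 6k$ be the least sort that occurs on it infinitely often. The {\em anchors\/} $t_0<t_1<\dots$ of~$R$ are its nodes of sort~$n(R)$ above which it has no node of smaller sort. Then $t_{i+1}^-=t_i$, and the sets $S_{t_1},S_{t_2},\dots$ partition~$X_{t_0}$. Let $I_R:=\bigcup_{i\ge 1}I_{t_i}$ and $J_R:=\bigcup_{i\ge 1}J_{t_i}$.

\begin{LEM}\label{lem:end}
For every branch $R$ there is a unique subspace $\Psi_R$ of~$\FF^{n(R)}$ with the following properties.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item For all $v\in V$ and $w\in W$ we have $\alpha_{t_i}(v)\in\Psi_R$ and $\beta_{t_i}(w)\in\Psi_R^\perp$ for all large~$i$.
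\item For every $a\in\Psi_R$ there is a $v\in V$ with $\supp v\cap X_{t_0}\sub I_R$ and $\alpha_{t_i}(v)=a$ for all~$i$. The dual statement holds for $\Psi_R^\perp$ and~$J_R$.
\end{enumerate}
\end{LEM}

\begin{proof}
Write $X,\alpha,\beta$ for $X_{t_0},\alpha_{t_0},\beta_{t_0}$. Take any partition $(C,D)$ of~$X$ with $I_R\sub C$ and $J_R\sub D$, and let
$$\Psi:=\{\,\alpha(v): v\in V,\ v|_D=0\,\},\qquad \Psi^*:=\{\,\beta(w): w\in W,\ w|_C=0\,\}.$$
These spaces are orthogonal. Let us show that every $a$ orthogonal to~$\Psi^*$ lies in~$\Psi$.

Choose $p\in P$ with $\lambda_p(X)=\lambda(X)$, and $v\in V_p$ with $\alpha(v)=a$. Partition $E\sm X$ into $F:=F_p\sm X$ and sets $C',D'$ such that $V_p$ vanishes on~$D'$ and $W_p$ on~$C'$. Let $N:=M/(C\cup C')\backslash(D\cup D')$. Every $w\in W$ that vanishes on $C\cup C'$ satisfies
$$\form vwF=\form vw{E\sm X}=-a\cdot\beta(w)=0.$$
By Lemma~\ref{lem:finiteminor}, then, $v$ agrees on~$F$ with some $v'\in V$ that vanishes on $D\cup D'$. For all $w\in W_p$ we have $\form{v'}wX=-\form{v'}wF=-\form vwF=\form vwX$. So $a=\alpha(v')\in\Psi$. Thus $\Psi^*=\Psi^\perp$.

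By~\eqref{eq:transport}, the $v$ and $w$ in the definitions of $\Psi$ and~$\Psi^*$ have the same coordinates at all anchors. Given any $v\in V$ and $b\in\Psi^*$, we therefore have $\alpha_{t_i}(v)\cdot b=\form vw{X_{t_i}}$ for some fixed~$w$. This is zero for large~$i$, by~(R1) and Proposition~\ref{prop:decomposition}(iii). As $\Psi^*$ is finite, this and the dual argument prove~(i) for~$\Psi$. It follows that $\Psi$ is the set of those $a$ for which some $v\in V$ satisfies $\alpha_{t_i}(v)=a$ for all~$i$. Hence it does not depend on $(C,D)$, and no other subspace can satisfy (i) and~(ii). The choices $C=I_R$ and $D=J_R$ give the two parts of~(ii).
\end{proof}

We give $R$ the colour $c(R):=(n(R),\Psi_R)$. The next lemma is the only place where definability is used. If $M$ is definable and not finitary, we assume that $(V,W)$ witnesses this.

\begin{LEM}\label{lem:borel}
If $M$ is finitary or definable, then $c$ is Borel.
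\end{LEM}

\begin{proof}
The map $R\mapsto n(R)$ is Borel. If $M$ is finitary, then every $v\in V$ vanishes on $X_{t_i}$ for large~$i$, so $\Psi_R=0$ for all~$R$.

Otherwise $T$ is countable. Fix a node~$t_0$, let $X:=X_{t_0}$, and let $\Omega$ be the Borel set of branches whose first anchor is~$t_0$. Let $I_0$ be a maximal independent subset of $E\sm X$. Any $v\in V$ can be replaced, without changing $\alpha_{t_0}(v)$, by a vector with support in $(\supp v\cap X)\cup I_0$: apply Lemma~\ref{lem:shrink} with $F=X\cap\supp v\cap\supp W_p$, where $\lambda_p(X)=\lambda(X)$. Given $a\in\FF^{n_{t_0}}$, we can thus fix $v_0\in V$ with $\alpha_{t_0}(v_0)=a$ and $\supp v_0\sub X\cup I_0$.

For $R\in\Omega$ let $u_R\in\FF^E$ agree with $v_0$ outside~$X$, and with $v^{t_i}_a$ on~$S_{t_i}$ for every $i\ge 1$. The map $R\mapsto u_R$ is continuous on~$\Omega$. We claim that $a\in\Psi_R$ if and only if $u_R\in V$.

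If $u_R\in V$, then $\alpha_{t_0}(u_R)=a$, so $a\in\Psi_R$ by \eqref{eq:transport} and Lemma~\ref{lem:end}(i). Conversely, let $a\in\Psi_R$. Choose $v$ as in Lemma~\ref{lem:end}(ii), with support in $I_R\cup I_0$. Since $v$ and $v^{t_i}_a$ have coordinates~$a$ at both $t_{i-1}$ and~$t_i$, we have $\form{v-v^{t_i}_a}w{S_{t_i}}=0$ for all $w\in W$. But on $S_{t_i}$ their difference is supported in the independent set~$I_{t_i}$, so by (M2) and~(R2) it vanishes there. Similarly, $v$ agrees with $v_0$ outside~$X$. Hence $u_R=v\in V$.

So $\{\,R\in\Omega: a\in\Psi_R\,\}$ is a continuous preimage of~$V$. Dually, $\{\,R\in\Omega: b\in\Psi_R^\perp\,\}$ is a continuous preimage of~$W$. Every fibre of~$c$ in~$\Omega$ is a finite intersection of such sets. These finitely many fibres partition~$\Omega$, and they are all analytic or all coanalytic. By Souslin's theorem they are Borel.
\end{proof}

It remains to label~$T$. Each label $\ell(t)$ records $n_t$, which of the following three cases applies, and the data specified there.
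\begin{itemize}\itemsep=0pt
\item If $t$ is a leaf with $X_t=\{e\}$, then $\ell(t)$ records the space $\{\,(\alpha_t(v),v(e)): v\in V\,\}$.
\item If $t$ is neither a leaf nor bridging, enumerate its children as $s_1,\dots,s_d$ and let $\epsilon(s_i):=i$. The label $\ell(t)$ records $n_{s_1},\dots,n_{s_d}$ and the space $\{\,(\alpha_t(v),\alpha_{s_1}(v),\dots,\alpha_{s_d}(v)): v\in V\,\}$.
\item If $t$ is bridging and $s$ is a child of~$t$, then $\ker\beta_t=W^{X_t}\sub W^{X_s}=\ker\beta_s$. So $\beta_s=A_s\beta_t$ for some matrix~$A_s$, and we let $\epsilon(s):=A_s$.
\end{itemize}
In the last case, $\form vw{X_t}=\sum_s\form vw{X_s}$ implies that
\begin{equation}\label{eq:bridge}
\alpha_t(v)=\sum\nolimits_s A_s^{\top}\alpha_s(v),
\end{equation}
where only finitely many terms are non-zero. At the root let $\epsilon:=1$.

By Proposition~\ref{prop:decomposition}(i), all our labels and colours come from a finite set that depends only on $\FF$ and~$k$. We order this set by equality, and denote the resulting tree by~$T(M)$.

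\begin{PROP}\label{prop:minor}
If $T(M)\le T(M')$, then $M$ is isomorphic to a minor of~$M'$. The isomorphism is the map that the embedding induces on the leaves.
\end{PROP}

\begin{proof}
Let $(\iota,\mu)$ be the embedding, and let $(V',W')$ be our representation of~$M'$. As $\mu$ maps leaves injectively to leaves, we can use it to identify $E$ with a subset of the ground set $E'$ of~$M'$. Follow the path from the root of~$T(M')$ to the leaf of an element of $E'\sm E$. This shows that the element lies either in $X_{\iota(s)}\sm X_{\mu(s)}$ for a unique node $s$ of~$T(M)$, or in $X_u$ for a child $u$ of a bridging node $\mu(s)$ such that $u$ is not in the image of~$\iota$.

Each set $X_{\iota(s)}\sm X_{\mu(s)}$ is partitioned by the $S_u$ with $\iota(s)\gap u\gap\mu(s)$ and $u\ne\iota(s)$. Let $C$ be the union of the sets~$I_u$ over all these $s$ and~$u$. Let $D:=E'\sm(E\cup C)$ and $N:=M'/C\backslash D$. We show that $N=M$.

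Let $v\in V$, and let $w\in W'$ vanish on~$C$. For the nodes $t$ of~$T(M)$ let
$$f(t):=\alpha_t(v)\cdot\beta_{\mu(t)}(w)=\alpha_t(v)\cdot\beta_{\iota(t)}(w);$$
the two expressions agree by~\eqref{eq:transport}. We claim that
\begin{enumerate}[(a)]\itemsep=0pt
\item $f$ vanishes at the root, and takes the value $v(e)w(e)$ at the leaf of~$e$;
\item if $t$ is not a leaf, then $f(t)$ is the sum of the values of~$f$ at its children;
\item $f$ vanishes infinitely often on every branch.
\end{enumerate}
At the root we have $n_t=0$. If $t$ is not bridging, then $\ell(t)=\ell(\mu(t))$ says that some $v'\in V'$ has the same tuple at~$\mu(t)$ as $v$ has at~$t$. Then $f(t)=\form{v'}w{X_{\mu(t)}}$, which yields (a) and~(b) for~$t$. If $t$ is bridging, (b)~follows from \eqref{eq:bridge} and $A_s=A_{\iota(s)}$. For~(c), recall that $R$ and~$\mu R$ have the same colour. So $\mu$ maps almost all anchors of~$R$ to anchors of~$\mu R$, and Lemma~\ref{lem:end}(i) applies.

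Suppose that $v(e)w(e)\ne 0$ for exactly one $e\in E$. By~(a), the path from the root to the leaf of~$e$ has a node at which $f$ vanishes followed by one at which it does not. By~(b), the first of these has another child at which $f$ does not vanish. From there we can keep moving up through such nodes without reaching a leaf, which contradicts~(c). By (M1) and~(R2), therefore, no circuit of~$M$ meets a cocircuit of~$N$ exactly once. So by~(M2) all circuits of~$M$ are dependent in~$N$.

Now let $v\in V'$ vanish on~$D$, let $w\in W$, and put $f(t):=\alpha_{\mu(t)}(v)\cdot\beta_t(w)$. Then (a)--(c) hold for the same reasons, with the roles of the two trees exchanged. In~\eqref{eq:bridge} for a bridging node~$\mu(t)$, the children $u$ outside the image of~$\iota$ contribute nothing, because $X_u\sub D$. Hence all circuits of~$N$ are dependent in~$M$, and $M=N$.
\end{proof}

\section{Better-quasi-orders}\label{sec:bqo}

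We use Simpson's approach~\cite{Simpson} to better-quasi-orders. For infinite $A\sub\N$ let $[A]^\omega$ be the space of infinite subsets of~$A$. In this and the next two sections $X$ denotes such a set, and $X^+:=X\sm\{\min X\}$. An {\em array on~$A$\/} is a map on~$[A]^\omega$ with countable range and Borel fibres. To {\em restrict\/} it is to replace $A$ with an infinite subset. An array $f$ in a quasi-ordered class~$Q$ is {\em bad\/} if $f(X)\not\le f(X^+)$ for all~$X$. If there is no bad array, $Q$ is {\em better-quasi-ordered}. It is then well-quasi-ordered, as the arrays that depend only on $\min X$ show.

By the theorem of Galvin and Prikry~\cite{GP}, every array with finite range has a constant restriction. We shall use this freely. It implies that every array in a better-quasi-order has a restriction with $f(X)\le f(X^+)$ for all~$X$. It also implies that finite quasi-orders are better-quasi-ordered, as are finite unions and products of better-quasi-orders. So, clearly, are the ordinals. By a theorem of Mathias (see~\cite{Simpson}), every array has a locally constant restriction. Hence every array of ordinals has a restriction that either is constant or satisfies $f(X)<f(X^+)$ for all~$X$.

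Nash-Williams's theorem on transfinite sequences~\cite{NWseq}, in the form proved in~\cite{Simpson}, reads as follows. Compare transfinite sequences in a quasi-order by increasing maps between their index sets that do not decrease the terms. Then every bad array $f$ of sequences has a restriction on which there is a bad array~$g$ such that $g(X)$ is always a term of~$f(X)$. We need this for relations that vary with~$X$.

\begin{LEM}\label{lem:families}
Let $f$ be an array of families, and let $X\mapsto{\sqsubseteq_X}$ be an array of relations between the members of $f(X)$ and those of~$f(X^+)$. Assume that for no~$X$ is there an injection between the index sets of $f(X)$ and $f(X^+)$ that sends every member $a$ to a member $a'$ with $a\sqsubseteq_X a'$. Then, after restricting, there is an array $g$ such that $g(X)$ is a member of~$f(X)$ and $g(X)\not\sqsubseteq_X g(X^+)$ for all~$X$.
\end{LEM}

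\begin{proof}
Well-order the index sets. Replace every member $a$ of~$f(X)$ with $(a,\sqsubseteq_X,i,j)$, where $i<j$ are the first two elements of~$X$. Put $(a,\sqsubseteq,i,j)$ below $(a',\sqsubseteq',i',j')$ if $j=i'$ and $a\sqsubseteq a'$, and take the reflexive and transitive closure. This adds no further pairs with $j=i'$, so Nash-Williams's theorem applies.
\end{proof}

Our games will be played by Adam and Eve. By Martin's theorem \cite{Martin}, \cite[Theorem~20.5]{Kechris}, every game of length~$\omega$ with Borel payoff is determined, no matter how large its set of moves is.

From here to the end of Section~\ref{sec:trees} we fix $m\in\N$ and a better-quasi-order~$Q$. By adding an element if necessary, we assume that $Q$ has a least element~$\bot$. A {\em pattern\/} is a tree $D$ without leaves together with a Borel colouring $c\colon[D]\to Q$. We write $D\preceq D'$ if there is a map $\pi\colon D\to D'$, not necessarily injective, that preserves the root and the child relation and satisfies $c(R)\le c(\pi R)$ for all branches~$R$. The following lemma and its proof are essentially those of van Engelen, Miller and Steel~\cite{EMS}.

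\begin{LEM}\label{lem:patterns}
The patterns are better-quasi-ordered by~$\preceq$.
\end{LEM}

\begin{proof}
Let Adam and Eve start at the roots of $D$ and~$D'$, respectively, and alternately move up one step, Adam first. Eve wins if their branches $R$ and~$R'$ satisfy $c(R)\le c(R')$. She has a winning strategy if and only if $D\preceq D'$. So if $X\mapsto D_X$ is bad, we can fix a winning strategy for Adam for each of the countably many pairs $(D_X,D_{X^+})$. Play the games for all~$X$ at once, letting Eve in the game for~$X$ copy Adam's move from the same round of the game for~$X^+$. Adam's branches $R_X$ then satisfy $c(R_X)\not\le c(R_{X^+})$. For every~$n$, the $n$th node of~$R_X$ is an array, by induction on~$n$. Hence $X\mapsto c(R_X)$ is a bad array in~$Q$, a contradiction.
\end{proof}

\section{Better-quasi-ordering formulas}\label{sec:formulas}

Infinite trees offer nothing to apply induction to. We shall therefore replace them with well-founded objects that describe them. These are modelled on the formulas of the modal $\mu$-calculus, except that their fixed-point operator also controls the colours of branches.

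For each sort $r\le m$ we have variables $x^r_i$ for $i\le\omega$, and auxiliary variables $y^r_\alpha$ for $\alpha<\omega_1$. The {\em formulas of sort~$r$\/} are generated by three rules.
\begin{enumerate}[(F1)]\itemsep=0pt
\item Every variable of sort~$r$ is a formula of sort~$r$.
\item So is $\Diamond(r,q,(q_i,\varphi_i)_{i\in I})$, where $I$ is any set, $q$ and the $q_i$ lie in~$Q$, and the $\varphi_i$ are formulas of any sorts that have no free variable of sort greater than~$r$.
\item So is $\nu x.(\Phi,D)$, where $x=x^r_i$ for some $i<\omega$, $\Phi$ is a non-empty set of formulas of sort~$r$, and $D$ is a pattern. This binds~$x$.
\end{enumerate}
Every formula has an ordinal rank, which exceeds that of its proper subformulas. A formula of sort~$r$ has no free variable of greater sort. We write $\varphi[y/x]$ for the result of replacing the free occurrences of~$x$ with~$y$. We shall only substitute variables $x^r_\omega$ and~$y^r_\alpha$, which are never bound.

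A {\em valuation\/} $\eta$ in a Borel $(m,Q)$-tree assigns a set of nodes to every variable. A formula of sort~$r$ can {\em hold\/} only at nodes $v$ of sort~$r$, and it does so as follows.
\begin{itemize}\itemsep=0pt
\item A variable $x$ holds at~$v$ if $v\gap v'$ for some $v'\in\eta(x)$.
\item $\Diamond(r,q,(q_i,\varphi_i)_{i\in I})$ holds at~$v$ if some $v'$ with $v\gap v'$ and $q\le\ell(v')$ has distinct children $v_i$, for $i\in I$, such that $q_i\le\epsilon(v_i)$ and $\varphi_i$ holds at~$v_i$.
\item $\nu x.(\Phi,D)$ holds at~$v$ if Eve has a winning strategy in the following game.
\end{itemize}
Let $v_0:=v$, and let $d_0$ be the root of~$D$. In round~$n$, Adam names some $\varphi\in\Phi$. Eve has to answer with a non-empty set $P$ of nodes $u\ne v_n$ with $v_n\gap u$, such that $\varphi$ holds at~$v_n$ under the valuation $\eta[x\mapsto P]$. If she cannot, she loses. Adam then picks $v_{n+1}\in P$ and a child $d_{n+1}$ of~$d_n$. Eve wins an infinite play if the colour of $d_0d_1\dots$ is at most the colour of the branch through the~$v_n$.

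This game is Borel, and hence determined. The following facts are immediate by induction. If $v\gap v'$ and $\varphi$ holds at~$v'$, then $\varphi$ holds at~$v$. Whether $\varphi$ holds depends only on the sets $\eta(x)$ for its free variables~$x$, and only on their nodes of the sort of~$x$. And $\varphi$ continues to hold if these sets are enlarged.

We say that $\varphi$ {\em implies\/} $\psi$ under a valuation if $\psi$ holds wherever $\varphi$ does. Let us write $\psi\lhd\varphi$ if $\psi$ occurs as a proper subformula of~$\varphi$ in such a way that no formula on the way from $\varphi$ to~$\psi$, including~$\varphi$, binds a free variable of~$\psi$ or has smaller sort than~$\psi$. This relation is transitive. If $x$ is a free variable of $\varphi\ne x$ and has the same sort, then $x\lhd\varphi$.

\begin{LEM}\label{lem:subformula}
If $\psi\lhd\varphi$ and both have sort~$r$, then $\varphi$ implies~$\psi$ under every valuation. If, moreover, $\varphi=\nu x.(\Phi,D)$, then $\psi$ holds at all nodes of any set~$P$ that a winning strategy of Eve plays in the game for~$\varphi$.
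\end{LEM}

\begin{proof}
Let $\varphi$ hold at~$v$. By induction, every formula on the way from $\varphi$ to~$\psi$ holds at some node $v'\ge v$ reached from~$v$ through nodes of sort at least~$r$, under a valuation that is unchanged on the free variables of~$\psi$. (To pass a~$\nu$, use Eve's first answer.) For $\psi$ itself we have $v\gap v'$, so $\psi$ holds at~$v$.

If $u\in P$, then Eve still wins when Adam picks $u$ and a node $d$ of~$D$. So $\nu x.(\Phi,D')$ holds at~$u$, where $D'$ is the part of~$D$ from $d$ upwards. Apply the first assertion to this formula.
\end{proof}

Call a valuation {\em nested\/} if $\eta(x^r_i)\supe\eta(x^r_j)$ whenever $i\le j\le\omega$. Let $\F$ be the class of formulas without auxiliary variables. Write $\varphi\le\varphi'$ if these formulas have the same sort and $\varphi'$ implies $\varphi$ under every nested valuation in every Borel $(m,Q)$-tree.

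We wish to show that $\F$ is better-quasi-ordered, by passing from a bad array to a bad array of subformulas again and again. The difficulty is that this frees variables, and that we might end up with a bad array of these. We shall therefore free a variable only when there is no other way to proceed. It will turn out that it then implies all the variables of its sort that were freed before. The recursion follows Simpson's proof of the minimal bad array lemma~\cite{Simpson}, and is similar in spirit to K\v r\'\i\v z's treatment of the gap condition~\cite{Kriz89}.

\begin{PROP}\label{prop:formulas}
The class $\F$ is better-quasi-ordered.
\end{PROP}

\begin{proof}
Suppose not. Let $g_0$ be a bad array in~$\F$, on $A_0$ say, whose values have a common sort~$r_0$, with $r_0$ as small as possible. For every $0<\alpha<\omega_1$ we shall define an infinite set $A_\alpha\sub A_0$ and arrays $h_\alpha,g_\alpha$ of formulas on~$A_\alpha$, the values of~$g_\alpha$ having a common sort~$r_\alpha$. For $\beta<\alpha$ the set $A_\alpha\sm A_\beta$ will be finite, and $r_\beta\le r_\alpha$. We shall always have
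\begin{equation}\label{eq:current}
h_\alpha(X)=g_\beta(X)\quad\text{for the greatest $\beta<\alpha$ with $X\sub A_\beta$}.
\end{equation}
Each stage $\alpha>0$ will be of one of three kinds, the same for all $X\sub A_\alpha$:
\begin{itemize}\itemsep=0pt
\item {\em plain\/}: $g_\alpha(X)\lhd h_\alpha(X)$, and these have the same sort;
\item {\em opening\/}: $h_\alpha(X)=\nu x.(\Phi,D)$ and $g_\alpha(X)=\varphi[y_\alpha/x]$ for some $\varphi\in\Phi$, where $y_\alpha:=y^{r_\alpha}_\alpha$;
\item {\em rising\/}: $g_\alpha(X)$ is a proper subformula of~$h_\alpha(X)$, and $r_\alpha>r_\beta$ for all $\beta<\alpha$.
\end{itemize}
Stage~0 counts as rising. For fixed~$X$, the rank of $g_\alpha(X)$ decreases along the stages with $X\sub A_\alpha$. So there are only finitely many such stages, and \eqref{eq:current} makes sense.

Once completed, this construction yields a contradiction. For we can choose $\alpha$ so that, for every~$n$, infinitely many $A_\gamma$ agree with $A_\alpha$ up to~$n$; only countably many $\alpha$ fail this. Choose distinct $\gamma_0,\gamma_1,\dots$ and integers $n_0<n_1<\dots$ alternately, with $n_i\in A_\alpha\cap A_{\gamma_0}\cap\dots\cap A_{\gamma_i}$ and with $A_{\gamma_{i+1}}$ agreeing with $A_\alpha$ up to~$n_i$. Then $X=\{n_0,n_1,\dots\}$ is contained in all the~$A_{\gamma_i}$.

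To state what the recursion maintains, let $O_\alpha(X)$ be the set of opening stages $\beta<\alpha$ with $X\sub A_\beta$. It contains the indices of all auxiliary variables in~$h_\alpha(X)$, and $O_\alpha(X)\sub O_\alpha(X^+)$. Write $\varphi\le_{\alpha,X}\varphi'$ if these formulas have the same sort and $\varphi'$ implies~$\varphi$ under every nested valuation under which
\begin{equation}\label{eq:axioms}
y_\beta\text{ implies }\psi\quad\text{whenever $\beta\in O_\alpha(X^+)$ and $\psi\lhd h_\beta(X^+)$ has sort $r_\beta$}.
\end{equation}
An array $g$ is {\em $\alpha$-bad\/} if its values have a common sort and $g(X)\not\le_{\alpha,X}g(X^+)$ for all~$X$. It is then $\beta$-bad for all $\beta<\alpha$. We write $g\lhd h$ if $g$ is an array on an infinite subset of the set on which $h$ is defined, and $g(X)\lhd h(X)$ for all $X$ in its domain. We shall ensure the following.
\begin{enumerate}[(a)]\itemsep=0pt
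\item $g_\alpha$ is $(\alpha+1)$-bad.
\item If $\alpha$ is rising, no $\alpha$-bad array $g\lhd g_\alpha$ has sort less than~$r_\alpha$.
\item If $\alpha$ is opening, there is no $\alpha$-bad array $g\lhd h_\alpha$. Moreover, $\psi\le_{\alpha+1,X}y_\alpha$ whenever $X\sub A_\alpha$ and $\psi\lhd h_\alpha(X)$ has sort~$r_\alpha$.
\item If $X\sub A_\alpha$ and $O_{\alpha+1}(X)$ has a greatest element~$\beta$, with $r_\beta=r_\alpha$, then $y_\beta$ occurs in~$g_\alpha(X)$.
\end{enumerate}
These hold for $\alpha=0$. Whenever we make a choice for every~$X$ below, we let it depend only on the relevant formulas and on~$\le_{\alpha,X}$. These data form arrays, so our choices will too.

Let $0<\alpha<\omega_1$. Let $r$ be the greatest of the $r_\beta$ with $\beta<\alpha$, and let $\rho$ be the first stage with $r_\rho=r$. This is the last rising stage so far. Choose an infinite $B\sub A_\rho$ such that $B\sm A_\beta$ is finite for all $\beta<\alpha$, and define $h=h_\alpha$ on~$B$ by~\eqref{eq:current}. Its values have sort~$r$. The set $A_\alpha$ will be a subset of~$B$.

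Let us show first that $h$ is $\alpha$-bad. Given $X\sub B$, let $\beta$ be as in~\eqref{eq:current}. By~(a) there is a nested valuation that satisfies \eqref{eq:axioms} for the stages up to~$\beta$, and a node~$v$ at which $g_\beta(X^+)$ holds but $g_\beta(X)=h(X)$ does not. Consider in turn the finitely many $\gamma$ with $\beta<\gamma<\alpha$ and $X^+\sub A_\gamma$, assuming inductively that $h_\gamma(X^+)$ holds at~$v$. If $\gamma$ is plain, then $g_\gamma(X^+)$ holds at~$v$ by Lemma~\ref{lem:subformula}. If $\gamma$ is opening, with $g_\gamma(X^+)=\varphi[y_\gamma/x]$, assign to~$y_\gamma$ Eve's winning answer to~$\varphi$ in the first round. Then $g_\gamma(X^+)$ holds at~$v$, and \eqref{eq:axioms} holds for~$\gamma$ by Lemma~\ref{lem:subformula}. As $y_\gamma$ occurs in none of the formulas considered earlier, nothing else changes. In the end, $h(X^+)$ holds at~$v$ and $h(X)$ does not, as required.

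Next, note that
\begin{equation}\label{eq:chain}
y_\beta\le_{\alpha,X}y_\gamma\quad\text{whenever $\beta,\gamma\in O_\alpha(X^+)$ and $\rho<\beta\le\gamma$}.
\end{equation}
It suffices to check this for consecutive elements $\beta<\gamma$ of $O_\alpha(X^+)$. For these, $y_\beta$ occurs in $h_\gamma(X^+)$ by~(d) and~\eqref{eq:current}. So $y_\beta\lhd h_\gamma(X^+)$, and \eqref{eq:axioms} applies.

\medskip\noindent
{\em Case 1: there is an $\alpha$-bad array $g\lhd h$.} Let us trace $g(X)$ back through the stages $\gamma>\rho$ with $X\sub A_\gamma$. If $g(X)\lhd g_\gamma(X)$, then also $g(X)\lhd h_\gamma(X)$, unless $\gamma$ is opening and $y_\gamma$ occurs in~$g(X)$. If $g$ had sort less than~$r$, this exception could not arise. We would then have $g\lhd g_\rho$, contrary to~(b). So $g$ has sort~$r$.

We make $\alpha$ plain, with $g_\alpha$ a restriction of~$g$ that satisfies~(d). Suppose there is no such restriction. Then we can restrict $g$ so that (d) fails for all~$X$. Let $\beta(X)$ be the least $\beta>\rho$ in~$O_\alpha(X)$ such that no $y_\gamma$ with $\gamma\ge\beta$ occurs in~$g(X)$. Tracing back shows that $g(X)\lhd h_{\beta(X)}(X)$. By the first part of~(c), no restriction of $X\mapsto\beta(X)$ is constant. So $\beta(X)<\beta(X^+)$ for some~$X$. Since $\beta(X)\in O_\alpha(X^+)$, the minimality of $\beta(X^+)$ implies that some $y_\gamma$ with $\gamma\ge\beta(X)$ occurs in~$g(X^+)$. By the second part of~(c), by~\eqref{eq:chain} and by Lemma~\ref{lem:subformula},
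$$g(X)\le_{\alpha,X}y_{\beta(X)}\le_{\alpha,X}y_\gamma\le_{\alpha,X}g(X^+).$$
This contradicts our assumption that $g$ is $\alpha$-bad.

\medskip\noindent
{\em Case 2: there is no $\alpha$-bad array $g\lhd h$.} Restrict $h$ so that its values are all of the form~$x^r_i$, all of the form~$y_\beta$, all as in~(F2), or all as in~(F3). In the first two cases there is an~$X$ such that the index of~$h(X)$ is at most that of~$h(X^+)$. Then $h(X)\le_{\alpha,X}h(X^+)$, by nestedness or by~\eqref{eq:chain}. So these cases do not occur.

Assume that the $h(X)$ are as in~(F2), and restrict so that their labels $q$ satisfy $q(X)\le q(X^+)$. Put $(q',\varphi')\sqsubseteq_X(q'',\varphi'')$ if $q'\le q''$ and $\varphi'\le_{\alpha,X}\varphi''$. As $h$ is $\alpha$-bad, the families $(q_i,\varphi_i)_{i\in I}$ satisfy the premise of Lemma~\ref{lem:families}. Restrict the array of pairs which it provides so that the labels do not decrease from $X$ to~$X^+$ and the formulas have a common sort. These formulas then form an $\alpha$-bad array~$g'$. Among $g'$ and the $\alpha$-bad arrays $g\lhd g'$ choose one of least sort as~$g_\alpha$. If its sort were at most~$r$ we would have $g_\alpha\lhd h$, which is excluded in Case~2. So $\alpha$ is rising. Now (a) and~(b) hold by the choice of~$g_\alpha$, and (d) is vacuous.

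Assume finally that $h(X)=\nu x_X.(\Phi_X,D_X)$ for all~$X$. We make $\alpha$ opening. By Lemma~\ref{lem:patterns} we can restrict so that $D_X\preceq D_{X^+}$ for all~$X$. We can restrict further so that, for every~$X$ and every $\psi\lhd h(X)$ of sort~$r$, there is some $\psi'\lhd h(X^+)$ with $\psi\le_{\alpha,X}\psi'$. For otherwise we could restrict so that this fails for all~$X$, and the witnesses $\psi$ would form an $\alpha$-bad array $g\lhd h$. Since $\psi'\le_{\alpha+1,X}y_\alpha$ by~\eqref{eq:axioms}, this secures~(c).

Fix $X$, and write $x:=x_X$ and $x':=x_{X^+}$. Suppose that for every $\varphi\in\Phi_X$ there is a $\varphi'\in\Phi_{X^+}$ with
\begin{equation}\label{eq:members}
\varphi[y_\alpha/x]\le_{\alpha+1,X}\varphi'[y_\alpha/x'].
\end{equation}
Let $\eta$ be a nested valuation satisfying~\eqref{eq:axioms}, and let $h(X^+)$ hold at~$v$. Eve can play the game for~$h(X)$ at~$v$ as follows. When Adam names~$\varphi$, she gives the answer~$P$ that her winning strategy for $h(X^+)$ gives to~$\varphi'$. By Lemma~\ref{lem:subformula}, $\eta[y_\alpha\mapsto P]$ satisfies \eqref{eq:axioms} for stage~$\alpha$ too, so this answer is legal by~\eqref{eq:members}. When Adam picks $u\in P$ and $d\in D_X$, she reports $u$ and $\pi(d)$ to her strategy, where $\pi$ witnesses $D_X\preceq D_{X^+}$. In this way she wins. So $h(X)\le_{\alpha,X}h(X^+)$, which is false.

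Hence for every~$X$ we can choose $\varphi\in\Phi_X$ so that \eqref{eq:members} fails for all~$\varphi'$. Then $g_\alpha(X):=\varphi[y_\alpha/x_X]$ satisfies~(a). If $y_\alpha$ were missing from all values of some restriction of~$g_\alpha$, that restriction would be an $\alpha$-bad array $g\lhd h$. So we can restrict once more to secure~(d). This completes the recursion.
\end{proof}

\section{The Borel tree theorem}\label{sec:trees}

Let $T$ be a Borel $(m,Q)$-tree, fixed until Theorem~\ref{thm:trees}. We are looking for a formula that holds at its root, and that can hold at a node of another tree only if $T$ embeds there. We shall assemble this from formulas for subtrees of~$T$, whose free variables mark the places where the embedding is to be continued.

A {\em subtree\/} $K$ is a non-empty connected set of nodes, rooted at its lowest node. Its {\em cones\/} are the subtrees $K_u:=\{\,t\in K: t\ge u\,\}$ with $u\in K$. Its {\em exits\/} are the children of its nodes that lie outside it, and its {\em branches\/} are the branches of~$T$ with a tail in~$K$. Embeddings of~$K$ are defined by (E1)--(E3) for its nodes and branches, with $\iota$ defined also on its exits. Let $r(K)$ be the least sort in~$K$.

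A {\em chain\/} is a sequence $\C=(C_0,\dots,C_n)$ of subtrees with $C_0\supe\dots\supe C_n$. It comes with the variables $z_i:=x_i^{r(C_i)}$, and with the nested valuation $\eta_\C$ that maps every $x^r_i$ to~$C_{\min\{i,n\}}$. Call a formula in~$\F$ {\em admissible\/} for~$\C$ if its free variables are among $z_0,\dots,z_{n-1}$. A {\em piece\/} $(\C,\gamma)$ consists of a chain and a map~$\gamma$ that assigns to every exit $e$ of~$C_n$ an admissible formula that holds at~$e$ under~$\eta_\C$.

An admissible formula $\chi$ {\em describes\/} a node $u\in C_n$ in this piece if
\begin{enumerate}[(D1)]\itemsep=0pt
\item $\chi$ holds at~$u$ under~$\eta_\C$;
\item whenever $\chi$ holds at a node $v$ of a Borel $(m,Q)$-tree under any valuation~$\eta'$, the cone $(C_n)_u$ has an embedding at~$v$ such that $\gamma(e)$ holds at~$\iota(e)$ under~$\eta'$ for each of its exits~$e$.
\end{enumerate}
Call $\C$ {\em opaque\/} if there is a piece $(\C,\gamma)$ in which no node is described.

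\begin{LEM}\label{lem:opaque}
Let $\C=(C_0,\dots,C_n)$ be a chain.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If some node is not described in a piece $(\C,\gamma)$, then $(C_0,\dots,C_{n-1},C')$ is opaque for some subtree $C'\sub C_n$.
\item If $\C$ is opaque, then every node of~$C_n$ has a child in~$C_n$, and $\C$ remains opaque if we replace $C_n$ with one of its cones.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Let $C'$ be a component of the set of nodes of~$C_n$ that are not described. To its exits in~$C_n$ assign formulas that describe them, and for its other exits keep~$\gamma$. A formula that described a node in this new piece would also describe it in the old one, since the embedding in~(D2) can be continued at the new exits.

(ii) A node $u$ with no child in~$C_n$ is described by $\Diamond(r(u),\ell(u),(\epsilon(e),\gamma(e))_e)$, where $e$ ranges over its children. This is a formula, because no $z_i$ has sort greater than~$r(u)$. The second assertion is clear.
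\end{proof}

Our aim is to show that there are no opaque chains. Until the end of the proof of Lemma~\ref{lem:noopaque}, suppose there is one.

The {\em refinements\/} of $\C=(C_0,\dots,C_n)$ by a subtree $C'\sub C_n$ are the two chains $(C_0,\dots,C_{n-1},C')$ and $(C_0,\dots,C_n,C')$. Let ${\rm Th}(\C)$ be the class of formulas in~$\F$ that hold at some node of~$C_n$ under~$\eta_\C$. This class is closed downwards in~$(\F,\le)$. Under refinement it can only shrink, while the least sort in the last subtree can only grow. By Proposition~\ref{prop:formulas}, there is no infinite strictly decreasing sequence of down-closed subclasses of~$\F$. So we can fix an opaque chain $\C=(C_0,\dots,C_n)$ all whose opaque refinements have the same class ${\rm Th}$ and the same least sort in their last subtree as~$\C$.

Let $\gamma$ witness that $\C$ is opaque, and write
$$C:=C_n,\qquad r:=r(C),\qquad z:=z_n,\qquad \eta:=\eta_\C.$$
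Call a subtree $C'\sub C$ {\em large\/} if one of the two refinements of~$\C$ by~$C'$ is opaque. Then $r(C')=r$. The tree $C$ is large, and by Lemma~\ref{lem:opaque}(ii) every large subtree has proper cones, all of which are large.

\begin{LEM}\label{lem:large}
Let $\varphi\in\F$ have sort~$r$ and free variables among $z_0,\dots,z_n$, and let it hold at some node of~$C$ under~$\eta$. Let $v\in C$ have sort~$r$, and let $P$ be the set of nodes of sort~$r$ in some large subtree $C'\sub C_v\sm\{v\}$. Then $P\ne\es$, all $u\in P$ satisfy $v\gap u$, and $\varphi$ holds at~$v$ under $\eta[z\mapsto P]$.
\end{LEM}

\begin{proof}
The first two assertions follow from $r(C')=r(C)=r$. The formula $\varphi[x^r_\omega/z]$ lies in ${\rm Th}(\C)$, and hence in ${\rm Th}(\C')$ for a refinement $\C'$ of~$\C$ by~$C'$. So $\varphi$ holds at some node of~$C'$ under $\eta[z\mapsto C']$. This node lies in~$P$, so $\varphi$ holds at~$v$.
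\end{proof}

A {\em block\/} is a subtree $K\sub C$ whose root, and all whose exits in~$C$, have sort~$r$. It defines a piece with chain $(C_0,\dots,C_n,K)$: we assign $z$ to its exits in~$C$, and keep $\gamma$ for its other exits. Call $K$ {\em small\/} if all its nodes are described in this piece. Its cones at nodes of sort~$r$ are then small blocks too. By Lemma~\ref{lem:opaque},
\begin{equation}\label{eq:small}
\text{a block that is not small contains a large subtree that avoids its root.}
\end{equation}
For example, let $s\in C$ have sort~$r$. Let $B_s$ consist of the $t\in C_s$ such that $s$ is the only node of sort~$r$ on the path from $s$ to~$t$. This block is small, by~\eqref{eq:small}.

Call a family $\Z$ of small blocks {\em locally finite\/} if every node lies in only finitely many of them. For $u\in C$ let $Y(\Z,u)$ be the set of branches of~$C_u$ that have no tail in a member of~$\Z$. For every~$j$, the branches whose tail from height~$j$ onwards lies in a member of~$\Z$ form a closed set. So $Y(\Z,u)$ is a $G_\delta$ subset of~$[T]$, and hence completely metrizable.

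We now cut $C_u$ into small blocks and combine their descriptions into one formula. This cannot describe~$u$, so Adam wins the associated game. As in the proof of the perfect set theorem by games (see~\cite[Section~21]{Kechris}), his strategy can be made to follow any branch that leaves certain further small blocks.

\begin{LEM}\label{lem:game}
Let $u\in C$ have sort~$r$, and let $\Z$ be a locally finite family of small blocks. Then $Y(\Z,u)\ne\es$. Moreover, there are a locally finite family $\Z'\supe\Z$ of small blocks and a continuous map $g\colon Y(\Z',u)\to Y(\Z,u)$ such that $c(g(R))\not\le c(R)$ for all~$R$.
\end{LEM}

\begin{proof}
For every $s\in C$ of sort~$r$ we define a small block $K(s)$ with root~$s$. If no member of~$\Z$ contains~$s$, let $K(s):=B_s$. Otherwise choose such a member $Z$ whose root is lowest, and let $K(s):=Z_s$. Let $\chi_s$ describe $s$ in the piece defined by~$K(s)$.

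Let $D_0$ be the tree with root~$u$ in which the children of a node~$s$ are the exits of~$K(s)$ in~$C$. The $K(s)$ with $s\in D_0$ partition~$C_u$. Every branch of~$D_0$ determines a branch of~$C_u$, and we give it the colour of that branch. The latter lies in $Y(\Z,u)$. For suppose it had a tail in $Z\in\Z$. At each node of~$D_0$ on this tail we chose a member of~$\Z$ that contains the root of~$Z$, and the branch has left that member by the next node of~$D_0$. But only finitely many members of~$\Z$ contain the root of~$Z$.

Turn $D_0$ into a pattern~$D$ by attaching a ray to each of its leaves and giving the new branches the colour~$\bot$. Then
$$\chi:=\nu z.(\{\,\chi_s: s\in D_0\,\},D)$$
is admissible for~$\C$. Let us show that it satisfies~(D2) for~$u$ in $(\C,\gamma)$.

Let $\chi$ hold at~$v$ under~$\eta'$, and fix a winning strategy for Eve. For every $s\in D_0$ we define a position consistent with it, whose current nodes are $s$ and some~$v_s$. For $s=u$ this is the initial position. Given the position for~$s$, let Adam name~$\chi_s$, and let $P$ be Eve's answer. By (D2) for~$\chi_s$ and the valuation $\eta'[z\mapsto P]$, there is an embedding of~$K(s)$ at~$v_s$ with the following properties. For its exits $e\notin C$, the formula $\gamma(e)$ holds at~$\iota(e)$ under~$\eta'$. For its exits $e\in C$ there is a node $v_e\in P$ with $\iota(e)\gap v_e$. We obtain the position for such an~$e$ by letting Adam pick $v_e$ and~$e$.

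These embeddings combine to an embedding of~$C_u$ at~$v$, where at each $e\in D_0\sm\{u\}$ we take $\iota(e)$ from the block below~$e$ and $\mu(e)$ from~$K(e)$. Indeed, $\iota(e)\gap v_e\gap\mu(e)$. A branch $R$ of~$C_u$ with a tail in some~$K(s)$ satisfies~(E3) already. Any other branch $R$ comes from a branch of~$D_0$. This defines a play won by Eve whose nodes $v_s$ lie on~$\mu R$, so again $c(R)\le c(\mu R)$.

As $u$ is not described, $\chi$ must fail~(D1). So Adam has a winning strategy~$\sigma$ in the game for~$\chi$ at~$u$ under~$\eta$. In every infinite play according to~$\sigma$, the branch of~$D$ is a branch of~$D_0$, since its colour cannot be~$\bot$. By Lemma~\ref{lem:large}, applied to cones of~$C$, Eve can keep playing inside~$C$ forever. So $D_0$ has a branch, and $Y(\Z,u)\ne\es$.

We now select a set $\Pi$ of positions $p$ consistent with~$\sigma$, each at the start of a round and with current node $v_p\in C$. We begin with the initial position. Given $p\in\Pi$, let $A_p$ be the set of nodes of~$C$ that $\sigma$ picks in the next round in reply to some legal answer of Eve. For each $v\in A_p$ fix one such answer, and add the resulting position to~$\Pi$. Let $Z^p$ be the set of those $t\in C_{v_p}$ for which the path from $v_p$ to~$t$ avoids~$A_p$.

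Each $Z^p$ is a block, and it is small. For otherwise \eqref{eq:small} and Lemma~\ref{lem:large} would provide Eve with a legal answer $P\sub Z^p$ at~$p$, and $\sigma$ would reply with a node in $Z^p\cap A_p=\es$. A position $p\in\Pi$ is determined by the nodes of~$T$ picked in it, and these lie below every node of~$Z^p$. Hence $\Z':=\Z\cup\{\,Z^p: p\in\Pi\,\}$ is locally finite.

Let $R\in Y(\Z',u)$. Whenever $v_p\in R$, the branch $R$ leaves $Z^p$ at a node in~$A_p$, and this node defines a next position in~$\Pi$. We thus obtain an infinite play according to~$\sigma$ whose branch in~$T$ is~$R$. Let $g(R)\in Y(\Z,u)$ be determined by its branch in~$D_0$. Then $c(g(R))\not\le c(R)$, since Adam wins. Any finite part of the play depends only on a finite part of~$R$, so $g$ is continuous.
\end{proof}

To reach a contradiction we compose infinitely many of these maps. This is an adaptation of the argument by which Martin and Monk proved that the Wadge order is well-founded; see~\cite[Section~21]{Kechris}.

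\begin{LEM}\label{lem:noopaque}
There is no opaque chain.
\end{LEM}

\begin{proof}
We continue with the chain fixed above. We shall define nodes $u_0\le u_1\le\dots$ of sort~$r$ in~$C$ and locally finite families $\es=\Z_0\sub\Z_1\sub\dots$ of small blocks. On each $Y_j:=Y(\Z_j,u_j)$ we fix a complete metric that induces its topology. Choose $u_0$ arbitrarily.

Given $u_j$ and~$\Z_j$, Lemma~\ref{lem:game} provides $\Z_{j+1}$ and a map $g_j\colon Y(\Z_{j+1},u_j)\to Y_j$, whose domain is non-empty. Consider the finitely many continuous maps
$$g_{j_0}\circ\dots\circ g_{j_i}\colon Y(\Z_{j+1},u_j)\to Y_{j_0}\qquad(j_0<\dots<j_i=j).$$
On some branch in their common domain choose a node $t\ge u_j$ so high that each of them maps $Y(\Z_{j+1},t)$ to a set of diameter less than~$2^{-j}$. Let $u_{j+1}$ be a node of sort~$r$ in~$C_t$.

For $X=\{j_0<j_1<\dots\}$, the sets $(g_{j_0}\circ\dots\circ g_{j_i})(Y_{j_i+1})$ are non-empty, decrease as $i$ grows, and have diameters tending to zero. So they converge to a point $R_X\in Y_{j_0}$, which depends continuously on~$X$. As $R_{X^+}\in Y_{j_1}$ lies in the domain of the continuous map~$g_{j_0}$, we have $R_X=g_{j_0}(R_{X^+})$. Hence $X\mapsto c(R_X)$ is a bad array in~$Q$, a contradiction.
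\end{proof}

\begin{THM}\label{thm:trees}
For every $m\in\N$ and every better-quasi-order~$Q$, the Borel $(m,Q)$-trees of all cardinalities are better-quasi-ordered by embeddability.
\end{THM}

\begin{proof}
For every such tree~$T$ consider the chain~$(T)$, which has no exits. By Lemmas \ref{lem:opaque}(i) and~\ref{lem:noopaque}, the root of~$T$ is described by a formula $\chi_T\in\F$ without free variables. If $\chi_T\le\chi_{T'}$, then $\chi_T$ holds at the root of~$T'$ by~(D1), so $T\le T'$ by~(D2). A bad array of trees would thus yield a bad array in~$\F$, contrary to Proposition~\ref{prop:formulas}.
\end{proof}

\section{The well-quasi-ordering theorem}\label{sec:main}

Let $\M(\FF,k)$ be the class of all matroids of branch-width at most~$k$ that are representable over~$\FF$ and are finitary, cofinitary, or definable. If the elements of $M$ and~$M'$ are labelled from a quasi-order, write $M\le M'$ if there is an isomorphism from $M$ to a minor of~$M'$ that maps every element to one with a greater or equal label.

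We can now prove our main result.

\begin{THM}\label{thm:main}
For every finite field~$\FF$ and every integer $k\ge 1$, the class $\M(\FF,k)$ is better-quasi-ordered, and hence well-quasi-ordered, by the minor relation. This remains true if the elements of the matroids are labelled from any better-quasi-order.
\end{THM}

\begin{proof}
Suppose there is a bad array. Its values are non-empty. By restricting it we may assume that they are all cofinitary, or that each of them is finitary or definable. Duality preserves representability, branch-width and the minor relation, so we may assume the latter.

For each value $M$ choose a tree $T(M)$ as in Section~\ref{sec:coloured}, and add the label of every element to the label of its leaf. By Lemma~\ref{lem:borel}, these are Borel $(6k+1,Q)$-trees for one better-quasi-order~$Q$. By Proposition~\ref{prop:minor} they form a bad array. This contradicts Theorem~\ref{thm:trees}.
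\end{proof}

In particular, every minor-closed property of matroids is characterized, within $\M(\FF,k)$, by finitely many forbidden minors.

Geelen, Gerards and Whittle~\cite{GGWgrid} proved that, for every finite planar graph~$H$, the finite $\FF$-representable matroids with no minor isomorphic to the cycle matroid $M(H)$ have bounded branch-width. Theorem~\ref{thm:main} therefore yields the matroid counterpart of Thomas's theorem~\cite{Thomas89} in its original form:

\begin{COR}\label{cor:planar}
For every finite field~$\FF$ and every finite planar graph~$H$, the finitary, cofinitary and definable $\FF$-representable matroids with no $M(H)$ minor are well-quasi-ordered.\qed
\end{COR}

Seymour's self-minor conjecture asserts that every countably infinite graph is a proper minor of itself. Its analogue holds for our matroids, of any cardinality:

\begin{COR}\label{cor:self}
Every infinite matroid in $\M(\FF,k)$ is isomorphic to a proper minor of itself.
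\end{COR}

\begin{proof}
Let $M_n$ be the matroid with $n$ of its elements labelled red and the others blue, the two labels being incomparable. Then $M_i\le M_j$ for some $i<j$. The minor that witnesses this misses a red element of~$M_j$.
\end{proof}

Theorem~\ref{thm:trees} also says something about graphs. Given a tree~$T$ and a set $\Psi$ of its branches, add a new vertex for every $R\in\Psi$ and join it to all the nodes of~$R$. Thomas's uncountable counterexample~\cite{Thomas88} to Wagner's conjecture is built from such {\em trees with tops}. If we colour the branches of~$T$ by whether or not they lie in~$\Psi$, with incomparable colours, then every embedding extends to the tops. Hence no bad sequence of this kind can be Borel:

\begin{COR}\label{cor:tops}
The trees with a Borel set of tops are well-quasi-ordered as topological minors.\qed
\end{COR}

Finally, let us note the limits of Theorem~\ref{thm:main}. The field has to be finite, already for finite matroids~\cite{GGW}. Definability cannot be omitted, by~\cite{BCgames}. Since Proposition~\ref{prop:minor} does not use it, we now know where the trouble lies: in a bad sequence of countable representable matroids of bounded branch-width, the colouring $R\mapsto(n(R),\Psi_R)$ must fail to be Borel for all but finitely many terms. Our proof says nothing about unbounded branch-width, or about uncountable matroids that are neither finitary nor cofinitary.

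\end{document}
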